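# A short proof of the Savov–Winkel excursion formula for right inverses of Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savov and Winkel proved that the excursion measure of a Lévy process away from its minimal right inverse is obtained from the excursion measure away from the supremum by continuing each excursion until it returns to zero. We give a short proof in full generality. We compare the occupation measures of the two excursion measures. Fatou's lemma shows that one dominates the other, and an elementary bound on hitting times gives the opposite inequality for their discounted total masses.

## 1. Introduction

A *partial right inverse* of a real Lévy process $X$ is an increasing process $K$ such that $X_{K_x}=x$ for all $x$ in a random interval $[0,\xi)$ with $\xi>0$.

**Known results.** Evans [4] introduced right inverses and their excursion theory for symmetric processes. Winkel [6] extended the theory to nonsymmetric processes and partial right inverses. He identified the excursion measure $n^Z$ away from the minimal right inverse when $X$ has a Gaussian component or has bounded variation. Doney and Savov [3] characterised existence in terms of the Lévy triplet and raised the problem of describing $n^Z$ in the remaining case. Savov and Winkel [5] solved it with a formula valid in all cases, stated as the Theorem below. I know of no proof other than theirs, which has two stages.

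1. They compute the Laplace exponent of $K$, in two ways. The first uses the quintuple law of Doney and Kyprianou [2], continuity and monotonicity properties of resolvent densities, and a long domination estimate, with the bounded variation case taken from [6]. The second, written out for full right inverses, constructs a new sequence of subordinators and proves that it converges to $K$.
2. They use this exponent and the Wiener–Hopf factorisation to compute the Fourier–Laplace transform of the proposed entrance law, and match it with a transform formula from [6].

**What is new.** The theorem is that of [5]; the contribution here is the proof. Its key observation is that one way to hit a level $x$ is to wait until the ladder time $\tau_x$ and then undo the jumps of the ladder height process one at a time. This gives a bound on the Laplace exponent of $K$ that already has the sharp constant (Lemma 1). After that, only a one-sided comparison is needed, and Fatou's lemma provides it (Lemma 2).

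These two lemmas replace both stages above. The proof needs no Wiener–Hopf factorisation, quintuple law, resolvent density, transform formula or new construction of $K$. It treats bounded and unbounded variation, and full and partial right inverses, together. The formula for the Laplace exponent becomes a corollary.

No result of [5] is used, but two devices in Lemma 2 appear there: splitting the path at first passage over a small level, and continuing only the excursions whose overshoot exceeds a threshold. Passing from hitting times to $K$ by the dyadic construction is due to Evans; see also [3, Lemma 6].

## 2. Setting and statement

Write $\mathbb P_y$ for the law of $X$ started at $y$, and $\mathbb P=\mathbb P_0$. Let
$$T_y=\inf\{t\ge0:X_t=y\},\qquad \overline X_t=\sup_{s\le t}X_s .$$
Let $\mathbb P_y^\dagger$ be the law of $(X_{t\wedge T_0})_{t\ge0}$ under $\mathbb P_y$. In particular, $\mathbb P_0^\dagger$ is concentrated on the zero path. For a càdlàg path $\omega$, put $\zeta(\omega)=\inf\{t>0:\omega(t)=0\}$. We write $n(F)$ for $\int F\,dn$.

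Killed subordinators equal $\infty$ from their killing time on, and $e^{-\infty}=0$. Excursion point processes are stopped at their first infinite excursion, which is included.

Assume that $X$ has a partial right inverse. We recall the standard facts that define the objects in the theorem.

**The right inverse** ([4], [6]). Let $K^{(k)}_y$ be the time $X$ needs to visit the levels $2^{-k},2\cdot2^{-k},\dots,\lfloor 2^ky\rfloor2^{-k}$ in this order. It increases in $k$ and $y$. The minimal right-continuous partial right inverse is
$$K_x=\inf_{y>x}\,\sup_k K^{(k)}_y. \tag{1}$$
It is a possibly killed subordinator, and $X_{K_x}=x$ whenever $K_x<\infty$. Denote its drift by $\eta_K$ and its Laplace exponent by $\rho$, so that $\mathbb E e^{-qK_x}=e^{-x\rho(q)}$.

Let $L_t=\inf\{x:K_x>t\}$. The excursions of $Z=X-L$ away from zero are
$$e^Z_x(t)=X_{K_{x-}+t}-x\quad(0\le t<\Delta K_x),\qquad e_x^Z(t)=0\quad(t\ge\Delta K_x).$$
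They satisfy $\zeta(e^Z_x)=\Delta K_x>0$ and form a Poisson point process with intensity $n^Z$.

**The supremum** ([1, Chapters IV and VI]). Since $K_x\to0$ as $x\downarrow0$, the point $0$ is regular for $(0,\infty)$. Let $(\tau,H)$ be the ascending ladder process, so that $H_s=X_{\tau_s}=\overline X_{\tau_s}$ when $\tau_s<\infty$. The drift of $H$ is positive ([6]; see also the Remark in Section 4). As in [5], we normalise it to be $1$. Let $\eta$ be the drift of $\tau$.

At each jump time $s$ of $(\tau,H)$ we have $\overline X=H_{s-}$ on $[\tau_{s-},\tau_s)$. The corresponding excursion of $R=X-\overline X$, frozen at its overshoot, is
$$e_s(t)=X_{\tau_{s-}+t}-H_{s-}\quad(0\le t<\Delta\tau_s),\qquad e_s(t)=\Delta H_s\quad(t\ge\Delta\tau_s).$$
The case $\Delta\tau_s=0<\Delta H_s$ is allowed. These paths form a Poisson point process with intensity $\widetilde n^R$. The *length* and *overshoot* of such a path are
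$$\ell(\omega)=\inf\{t>0:\omega(t)\ge0\},\qquad J(\omega)=\omega(\ell),$$
with $J=0$ if $\ell=\infty$. As long as $\tau_x<\infty$,
$$\tau_x=\eta x+\sum_{s\le x}\ell(e_s),\qquad H_x=x+\sum_{s\le x}J(e_s). \tag{2}$$

**Markov property of excursions** ([6, Theorem 2], [1, Chapter IV]). Fix $t>0$ and condition on the path up to time $t$.

- Under $n^Z$, on $\{\zeta>t\}$, the path $\omega(t+\cdot)$ has law $\mathbb P^\dagger_{\omega(t)}$.
- Under $\widetilde n^R$, on $\{\ell>t\}$, it has the law of $X$ started at $\omega(t)$ and stopped on entering $[0,\infty)$.

Both statements are the strong Markov property of $X$ at the first instant when an excursion in progress has age $t$.

**The continued excursion measure.** Let $N$ be the image of $\widetilde n^R(d\omega_1)\,\mathbb P^\dagger_{J(\omega_1)}(d\omega_2)$ under the concatenation
$$\omega(t)=\begin{cases}\omega_1(t),&t<\ell(\omega_1),\\ \omega_2(t-\ell(\omega_1)),&t\ge\ell(\omega_1).\end{cases}$$
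An excursion that becomes positive is thus continued from its first positive value as a copy of $X$, frozen on reaching zero. All other excursions are unchanged. So $N$ is the measure denoted $\widetilde n^R\oplus\mathbb K$ in [5]. It is carried by $\{\zeta>0\}$, because $(\ell,J)\neq(0,0)$ under $\widetilde n^R$.

> **Theorem** (Savov and Winkel [5, Theorem 1]). *If $X$ has a partial right inverse, then $n^Z=N$. Moreover, $\eta_K=\eta$.*

Besides the strong Markov property, we use three textbook tools:

- the compensation and exponential formulas for Poisson point processes [1, Section O.5];
- quasi-left-continuity: if stopping times $U_k$ increase to $U$, then $X_{U_k}\to X_U$ a.s. on $\{U<\infty\}$ [1, Proposition I.7];
- the fact that $H_s/s$ tends a.s. to the drift of $H$ as $s\downarrow0$ [1, Proposition III.8].

## 3. Proof

Define two occupation measures on $[0,\infty)\times\mathbb R$ by
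$$\begin{aligned}
\mu^Z(f)&=\eta_K f(0,0)+n^Z\Big(\int_0^\zeta f(t,\omega(t))\,dt\Big),\\
\mu^N(f)&=\eta f(0,0)+N\Big(\int_0^\zeta f(t,\omega(t))\,dt\Big).
\end{aligned}$$
Put $w(t,z)=e^{-t}$. The Lévy–Khintchine formula for $K$ gives
$$\mu^Z(w)=\eta_K+n^Z(1-e^{-\zeta})=\rho(1)<\infty. \tag{3}$$

### Lemma 1

*We have $\mu^Z(w)\le\mu^N(w)$.*

**Proof.** Let $h(y)=\mathbb E e^{-T_y}$. By the definition of $N$,
$$c:=\mu^N(w)=\eta+\widetilde n^R\big(1-e^{-\ell}h(-J)\big).$$
We may assume $c<\infty$.

For any summable sequence $y_i\ge0$,
$$h\Big(-\sum_i y_i\Big)\ge\prod_i h(-y_i). \tag{4}$$
Indeed, let $U_k$ be the time $X$ needs to visit $-y_1,\ -y_1-y_2,\ \dots,\ -\sum_{i\le k}y_i$ in this order, and let $U=\lim_k U_k$. The strong Markov property gives $\mathbb E e^{-U}=\prod_i h(-y_i)$. By quasi-left-continuity, $X_U=-\sum_i y_i$ a.s. on $\{U<\infty\}$. This proves (4).

Let $x>0$. The time $T_x$ is no later than the first visit to $x$ from time $\tau_x$ on. We apply the strong Markov property at $\tau_x$, then (2) and (4), and then the exponential formula:
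$$h(x)\ \ge\ \mathbb E\big[e^{-\tau_x}h(x-H_x);\,\tau_x<\infty\big]\ \ge\ e^{-\eta x}\,\mathbb E\prod_{s\le x}e^{-\ell(e_s)}h(-J(e_s))\ =\ e^{-cx}.$$
Here the product vanishes if $\tau_x=\infty$.

It follows that
$$\mathbb E e^{-K_y^{(k)}}=h(2^{-k})^{\lfloor2^ky\rfloor}\ge e^{-cy}.$$
Taking the monotone limits in (1) gives $\mathbb E e^{-K_1}\ge e^{-c}$, that is, $\rho(1)\le c$. Now use (3). ∎

### Lemma 2

*We have $\mu^Z(f)\ge\mu^N(f)$ for every continuous $f$ with $0\le f\le w$.*

**Proof.** Write $f_{a,b}(t,z)=f(a+t,b+z)$. Terms with an infinite time argument are read as zero. We decompose
$$I(x)=\mathbb E\int_0^{K_x}f(t,X_t)\,dt,\qquad x>0,$$
along each of the two families of excursions, and let $x\downarrow0$.

*Step 1: excursions from the right inverse.* Splitting $[0,K_x)$ into the drift part and the jump intervals of $K$ gives
$$\int_0^{K_x}f(t,X_t)\,dt=\eta_K\int_0^x f(K_y,y)\,dy+\sum_{y\le x}\int_0^{\Delta K_y}f_{K_{y-},\,y}\big(t,e^Z_y(t)\big)\,dt .$$
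By the compensation formula, $I(x)=\int_0^x\mathbb E\,\mu^Z(f_{K_y,y})\,dy$. We have $f_{K_y,y}\le w$, and almost surely $f_{K_y,y}\to f$ pointwise as $y\downarrow0$. By (3) and dominated convergence,
$$\lim_{x\downarrow0}I(x)/x=\mu^Z(f). \tag{5}$$

*Step 2: a pathwise lower bound on $K_x$.* Let $\sigma=\inf\{s:H_s>x\}$. Then $S=\tau_\sigma$ is the first passage time of $X$ above $x$, and
$$m:=H_{\sigma-}=\sup_{t<S}X_t\le x .$$
Let $D=\inf\{t\ge S:X_t=m\}$, with $\inf\emptyset=\infty$. We claim that
$$K_x\ge D. \tag{6}$$
We may assume $K_x<\infty$. No level above $m$ is visited before time $S$, so $K_y\ge S$ for all $y>m$. By right-continuity, $K_m\ge S$. Since $K_m\le K_x<\infty$, we have $X_{K_m}=m$. Hence $D\le K_m\le K_x$.

*Step 3: excursions from the supremum.* For $\varepsilon\ge0$ and an excursion $\omega$ with length $\ell$ and overshoot $J$, put
$$\Phi_\varepsilon(f,\omega)=\int_0^{\ell}f(t,\omega(t))\,dt+\mathbf 1_{\{J>\varepsilon\}}\,\mathbb E_{J}\int_0^{T_0}f(\ell+t,X_t)\,dt,$$
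where $\ell$ and $J$ are held fixed in the expectation. Put
$$\mu_\varepsilon(f)=\eta f(0,0)+\widetilde n^R\big(\Phi_\varepsilon(f,\cdot)\big).$$
This is the occupation measure obtained by continuing only the excursions with overshoot above $\varepsilon$. In particular, $\mu_0=\mu^N$. Since $f$ is continuous and nonnegative, Fatou's lemma gives
$$\liminf_{\varepsilon,a,b\,\downarrow\,0}\ \mu_\varepsilon(f_{a,b})\ge\mu^N(f). \tag{7}$$

Among the excursions $e_s$ with $s\le\sigma$, only $e_\sigma$ can have overshoot above $x$, because $H_s\le x$ for $s<\sigma$. Therefore
$$\begin{aligned}
I(x)&\ge\mathbb E\Big[\int_0^S f(t,X_t)\,dt+\mathbf 1_{\{S<\infty,\ \Delta H_\sigma>x\}}\int_S^D f(t,X_t)\,dt\Big]\\
&=\mathbb E\Big[\eta\int_0^\sigma f(\tau_s,H_s)\,ds+\sum_{s\le\sigma}\Phi_x\big(f_{\tau_{s-},H_{s-}},e_s\big)\Big]\\
&=\mathbb E\int_0^\sigma\mu_x(f_{\tau_s,H_s})\,ds .
\end{aligned}$$
The first line follows from (6). The second splits $[0,S)$ along $\tau$ as in Step 1, and applies the strong Markov property at $S$ to the integral over $[S,D)$. The third is the compensation formula, which applies because $\{s\le\sigma\}=\{H_{s-}\le x\}$ is predictable.

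Substituting $s=xv$ gives
$$\frac{I(x)}x\ \ge\ \int_0^1\mathbb E\Big[\mathbf 1_{\{H_{xv}\le x\}}\,\mu_x\big(f_{\tau_{xv},H_{xv}}\big)\Big]\,dv. \tag{8}$$
Fix $v\in(0,1)$ and let $x\downarrow0$. Almost surely $H_{xv}/x\to v<1$, so the indicator is eventually $1$. Also $(\tau_{xv},H_{xv})\to(0,0)$. By (7) and Fatou's lemma, $\liminf_{x\downarrow0}I(x)/x\ge\mu^N(f)$. Together with (5), this proves the lemma. ∎

### Proof of the Theorem

Let $f$ be continuous with $0\le f\le w$. Apply Lemma 2 to $f$ and to $w-f$, and then Lemma 1:
$$\mu^N(w)=\mu^N(f)+\mu^N(w-f)\le\mu^Z(f)+\mu^Z(w-f)=\mu^Z(w)\le\mu^N(w).$$
All terms are finite by (3), so $\mu^N(f)=\mu^Z(f)$. Hence the locally finite measures $\mu^Z$ and $\mu^N$ are equal.

Comparing their masses on $\{t=0\}$ gives $\eta_K=\eta$. Disintegrating in $t$ gives, for almost every $t>0$, the equality of finite measures
$$n^Z\big(\omega(t)\in dz,\ \zeta>t\big)=N\big(\omega(t)\in dz,\ \zeta>t\big). \tag{9}$$

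Next, $N$ has the same Markov property as $n^Z$: on $\{\zeta>t\}$, given $\omega(t)=z$, the path $\omega(t+\cdot)$ has law $\mathbb P_z^\dagger$. There are two cases.

- If $\ell(\omega_1)\le t$, this is the Markov property of $\omega_2$.
- If $\ell(\omega_1)>t$, then $z<0$. The path runs as $X$ until it enters $[0,\infty)$, and from the entrance point it runs as $X$ stopped at zero. Since $X$ cannot hit zero before entering $[0,\infty)$, the strong Markov property shows that the resulting law is $\mathbb P_z^\dagger$.

So whenever (9) holds, $\omega(t+\cdot)$ has the same distribution on $\{\zeta>t\}$ under $n^Z$ and under $N$.

Given $r,t_1,\dots,t_k>0$, choose such a $t$ smaller than all of them. On $\{\zeta>t\}$, the event $\{\zeta>r\}$ and the values $\omega(t_i)$ depend only on $\omega(t+\cdot)$. Thus the restrictions of $n^Z$ and $N$ to $\{\zeta>r\}$ are finite measures with the same finite-dimensional distributions at positive times. They coincide because paths are right-continuous. Letting $r\downarrow0$ gives $n^Z=N$. ∎

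## 4. Consequences

Let $\kappa=\widetilde n^R(\ell=\infty)$ be the killing rate of $(\tau,H)$. Let
$$\Lambda(ds,dy)=\widetilde n^R(\ell\in ds,\ J\in dy,\ \ell<\infty)$$
be its Lévy measure. The entrance law and the Laplace exponent found in [5, Corollary 2 and Proposition 3] can now be read off.

**Corollary.** *For all $t,q>0$,*
$$\begin{aligned}
n^Z\big(\omega(t)\in dz,\ \zeta>t\big)={}&\widetilde n^R\big(\omega(t)\in dz,\ \ell>t\big)\\
&+\int_{[0,t]\times(0,\infty)}\mathbb P_y\big(X_{t-s}\in dz,\ T_0>t-s\big)\,\Lambda(ds,dy),
\end{aligned}$$
$$\rho(q)=\kappa+\eta q+\int_{[0,\infty)^2}\Big(1-e^{-qs}\,\mathbb E e^{-qT_{-y}}\Big)\Lambda(ds,dy).$$

**Proof.** For the first formula, split $N$ according to whether $\ell(\omega_1)>t$ or $\ell(\omega_1)\le t$. For the second, the Theorem gives
$$\rho(q)=\eta_Kq+n^Z(1-e^{-q\zeta})=\eta q+N(1-e^{-q\zeta}).$$
Under $N$, the lifetime $\zeta$ is $\ell(\omega_1)$ plus the time $\omega_2$ needs to reach zero from $J(\omega_1)$. ∎

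In [5], the factor $\mathbb E e^{-qT_{-y}}$ is written in its standard form as a ratio of resolvent densities.

**Remark.** The positivity of the drift of $H$, quoted from [6] in order to state the theorem, also follows from the proof of Lemma 2. Take any normalisation of the ladder process, and let $\delta\ge0$ be the drift of $H$. Nothing before (8) in that proof uses the value of $\delta$. In (8), let $v$ range over $(0,1/\delta)$, with $1/0=\infty$. The same argument gives $\rho(1)\ge\mu^N(w)/\delta$. Since $\tau$ is not identically zero,
$$\mu^N(w)\ge\eta+\widetilde n^R(1-e^{-\ell})>0.$$
As $\rho(1)<\infty$, we must have $\delta>0$.
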